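\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\Bnorm}[1]{\Bigl\| #1 \Bigr\|}
\DeclareMathOperator*{\Exp}{\mathbb{E}}

\title{Small-Bias Sets for Nonabelian Groups:\\ Short Proofs from Weak Spectral Gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Moore, and Russell constructed explicit $\eps$-biased sets for powers $G^n$ of a fixed finite group, for direct products $G_1\times\cdots\times G_n$, and for solvable groups whose abelian factors have bounded exponent. We give short proofs of all three results. For $G^n$, one application of the triangle inequality shows that the Meka--Zuckerman construction turns an $\eps$-biased abelian set into a set of bias $(1+\eps)/2$. This bound is sharp and does not depend on $G$. It replaces an argument using a tail bound for products of random operators, which gave bias $1-\Omega(1/\log\log|G|)^2+\eps$. For the other two families we take a union of sets along a normal series and amplify it once, with no recursion on the group.
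\end{abstract}

\section{Introduction}

A small-bias set imitates the uniform distribution on a group as far as each Fourier coefficient is concerned. Over $\Z_2^n$, the setting of Naor and Naor~\cite{NN}, every nontrivial character must have a small average on the set. Over a general finite group $G$ the characters give way to the irreducible unitary representations, or \emph{irreps}, and $S\subseteq G$ is called \emph{$\eps$-biased} when
\[
\Bnorm{\Exp_{x\in S}\rho(x)}\le\eps
\qquad\text{for every nontrivial irrep $\rho$ of $G$,}
\]
the norm being the operator norm. The Cayley graph of such a set is an expander, and we say that $S$ \emph{has gap $\gamma$} if it is $(1-\gamma)$-biased.

Alon and Roichman~\cite{AR} proved that a logarithmic number of random elements achieves any fixed bias. Wigderson and Xiao~\cite{WX} find such a set deterministically, but in time polynomial in $|G|$. For three families of groups, Chen, Moore, and Russell~\cite{CMR} gave constructions whose running time is polynomial in the size of the output. We reprove their results here. Theorems~\ref{thm:constant}, \ref{thm:amplify}, \ref{thm:homogeneous}, \ref{thm:direct}, and~\ref{thm:solvable} below imply the theorems with the same numbers in~\cite{CMR}.

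Our plan is the same in each case. We write down a set whose gap is weak but easy to verify, and then apply the derandomized squaring of Rozenman and Vadhan~\cite{RV}. Since the cost of this step is polynomial in the reciprocal of the gap, there is no need to keep the bias small while the set is being assembled. The outside ingredients are Ramanujan graphs, asymptotically good codes, and Glasby's bound on derived length, all of which are also used in~\cite{CMR}. We make no attempt at the best exponent of $\eps$: Jeronimo, Mittal, Roy, and Wigderson~\cite{JMRW} reach $\eps^{-2-o(1)}$ by a longer argument, extending the abelian results of~\cite{TS,JM}.

\paragraph{Powers of a fixed group}
Meka and Zuckerman~\cite{MZ} lift a small-bias set in $\Z_{|G|}^n$ to $G^n$ by using its coordinates as exponents. The analysis of this set in~\cite{CMR}, which is the only earlier one we know for the present notion of bias, combines an estimate for Euler's totient function, tensor products of projections, and a martingale tail bound for operator products. Section~\ref{sec:homogeneous} uses none of these. We subtract a term of mean zero, diagonalize, and read off the optimal bound. After amplification this gives sets of size $O(n\eps^{-7})$.

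\paragraph{Products of different groups}
For $G_1\times\cdots\times G_n$, the construction in~\cite{CMR} is a recursive tensor version of derandomized squaring, in which rounding errors must be followed from one level to the next. We start instead from the union of the factors, and obtain size $O(n^{12}\eps^{-7}\max_i|G_i|)$.

\paragraph{Solvable groups}
The same lemma about unions, applied to the derived series, gives size $O(\log|G|\,(\log\log|G|)^{12}\eps^{-7})$ when the abelian factors have bounded exponent. The closest earlier argument is that of Arvind, Mukhopadhyay, Nimbhorkar, and Vasudev~\cite{AMNV}. They analyze the union of expanding sets for a normal subgroup and its quotient, and then recursively alternate such unions with squaring. Their method already has overhead polynomial in the length of the series. What we add is that the whole series can be handled at once, in a few lines, and that direct products are a special case.

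\paragraph{Conventions}
Groups are finite and representations are unitary. Our sets are nonempty multisets, so sizes, unions, and averages count repetitions. To \emph{construct} a set is to list it deterministically in time polynomial in the stated size bound, given the ability to multiply group elements. We use two elementary observations.
\begin{enumerate}
\item[(A)] If $S$ is $\eps$-biased and a representation $\pi$ has no nonzero fixed vector, then $\norm{\Exp_{x\in S}\pi(x)}\le\eps$. Indeed, $\pi$ is an orthogonal sum of nontrivial irreps.
\item[(B)] If an irrep $\rho$ of $G$ is nontrivial on a normal subgroup $N$, then $N$ fixes no nonzero vector. Indeed, the $N$-fixed vectors form a proper $G$-invariant subspace. In particular, $\Exp_{x\in N}\rho(x)=0$.
\end{enumerate}

\section{A set for $G^n$ with bias close to $1/2$}
\label{sec:homogeneous}

Let $G$ be a nontrivial group and put $m=|G|$. For $g\in G$ and $s\in\Z_m^n$, write $g^s=(g^{s_1},\ldots,g^{s_n})$.

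\begin{definition}[Meka and Zuckerman~\cite{MZ}]
For $S\subseteq\Z_m^n$, let $T_S=\{g^s : g\in G,\ s\in S\}$, a multiset of $|G|\,|S|$ elements of $G^n$.
\end{definition}

\begin{theorem}\label{thm:constant}
Let $0\le\eps\le1$. For every $\eps$-biased $S\subseteq\Z_m^n$, the set $T_S\subseteq G^n$ is $\frac{1+\eps}{2}$-biased.
\end{theorem}

\begin{proof}
Let $\rho$ be a nontrivial irrep of $G^n$, and let $e_1,\ldots,e_n$ be the standard basis of $\Z_m^n$. The coordinate subgroups $\{g^{e_j}:g\in G\}$ are normal and generate $G^n$. Hence $\rho$ is nontrivial on one of them, and for this $j$ observation~(B) gives $\Exp_g\rho(g^{e_j})=0$. With $c=(1-\eps)/2$ we therefore have
\[
\Exp_{x\in T_S}\rho(x)=\Exp_{g\in G}\Bigl[\,\Exp_{s\in S}\rho(g^s)-c\,\rho(g^{e_j})\Bigr].
\]
For fixed $g$, the map $s\mapsto\rho(g^s)$ is a representation of the abelian group $\Z_m^n$. So in some orthonormal basis the operator in brackets is diagonal, with entries
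\[
\Exp_{s\in S}\chi(s)-c\,\chi(e_j)
\]
for various characters $\chi$ of $\Z_m^n$. Such an entry is $1-c$ when $\chi$ is trivial, and has modulus at most $\eps+c$ otherwise. Both numbers equal $(1+\eps)/2$. This bounds the norm of the bracket for every $g$, and hence the norm of its average.
\end{proof}

\paragraph{Remarks}
The bound is sharp: for $G=\Z_2$, a character with average $\eps$ on $S$ has average $(1+\eps)/2$ on $T_S$. Comparing the average over a subgroup's generators with one element of that subgroup is a familiar step in estimates of spectral gaps; see, for instance, \cite[Section~2]{LS}. For $n=1$ and $S=\Z_m$, taking traces shows that a random element of $G$ fixes on average at most half the dimensions of a nontrivial irrep. That consequence is known, in a stronger form and over every field~\cite{GM}.

\medskip
To use the theorem we need an abelian set of linear size, for a modulus that may be composite. It comes from the columns of generator matrices of asymptotically good linear codes.

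\begin{fact}[Explicit good codes~\cite{Jus,ABNNR}]\label{fact:codes}
For each prime $p$ there is $\delta_p>0$ with the following property. For every $n$ one can construct a set $C_p$ of $O_p(n)$ vectors in $\{0,\ldots,p-1\}^n$ such that each nonzero $z\in\F_p^n$ satisfies $z\cdot v\not\equiv0\pmod p$ for at least $\delta_p n$ vectors $v\in C_p$.
\end{fact}

\begin{lemma}\label{lem:abelian}
For each $m\ge2$ there is $\gamma_m>0$ such that, for every $n$, one can construct a set $B\subseteq\Z_m^n$ of size $O_m(n)$ with gap $\gamma_m$.
\end{lemma}

\begin{proof}
Let $C$ be the union of the $C_p$ over the primes $p\mid m$, and let $B=\{tv:t\in\Z_m,\ v\in C\}$. Fix a nonzero $y\in\Z_m^n$. Averaging over $t$ first, we see that the mean of the character $s\mapsto e^{2\pi i\,y\cdot s/m}$ on $B$ is the fraction of $v\in C$ with $y\cdot v=0$ in $\Z_m$. Some multiple of $y$ has prime order $p$, and so equals $(m/p)z$ with $z\not\equiv0\pmod p$. Whenever $z\cdot v\not\equiv0\pmod p$ we have $y\cdot v\ne0$, and this happens for at least $\delta_pn$ of the $O_m(n)$ vectors in $C$.
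\end{proof}

\section{Amplification from an arbitrary gap}
\label{sec:amplification}

We now turn any gap into any desired bias. The implied constant in the next theorem is absolute.

\begin{theorem}\label{thm:amplify}
Let $0<\gamma\le1$ and $0<\eps<1$. From a set $S\subseteq G$ with gap $\gamma$ one can construct an $\eps$-biased set of size $O(|S|\,\gamma^{-11}\eps^{-7})$.
\end{theorem}

\paragraph{Expanders}
Let $J$ be the $N\times N$ matrix with all entries $1/N$. For a $d$-regular bipartite multigraph with $N$ vertices on each side, let $A_{ij}$ be $1/d$ times the number of edges from left vertex $i$ to right vertex $j$. Regularity gives $AJ=JA=J$. We use bipartite Ramanujan graphs in the following form.

\begin{fact}[Marcus, Spielman, and Srivastava~\cite{MSS}; Cohen~\cite{Coh}]\label{fact:ramanujan}
For all $N\ge1$ and $d\ge3$, such a multigraph with $\norm{A-J}\le2/\sqrt d$ can be found deterministically in time $\poly(N,d)$.
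\end{fact}

\paragraph{Squaring}
The next lemma is derandomized squaring, and the decomposition of $A$ in its proof is due to Rozenman and Vadhan~\cite{RV}. We ask each step to raise the bias to the power $3/2$, so that one rule serves both for bias near $1$ and for bias near $0$.

\begin{lemma}\label{lem:square}
Let $0<b<1$. From a $b^2$-biased set $S\subseteq G$ one can construct a $b^3$-biased set of size at most $65\,b^{-6}|S|$.
\end{lemma}

\begin{proof}
Write $S=\{s_1,\ldots,s_N\}$, and put $\lambda=b^3/4$ and $d=\lceil64b^{-6}\rceil\le65b^{-6}$. Take the graph of Fact~\ref{fact:ramanujan}, so that $\norm{A-J}\le\lambda$. Let $S'$ consist of the $dN$ products $s_is_j$, one for each edge $(i,j)$. We have
\[
A=(1-\lambda)J+\lambda K,\qquad\text{where } K=J+(A-J)/\lambda .
\]
The two summands of $K$ act on the constant vectors and on their orthogonal complement, respectively, so $\norm K\le1$.

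Fix a nontrivial irrep $\rho$. For an $N\times N$ matrix $M$, let $\Phi(M)=\frac1N\sum_{i,j}M_{ij}\,\rho(s_i)\rho(s_j)$. This is $M\otimes I$ multiplied on the left by the block row, and on the right by the block column, with entries $\rho(s_i)/\sqrt N$. The row and the column have norm $1$, so $\norm{\Phi(M)}\le\norm M$. Moreover, $\Phi(A)$ is the average of $\rho$ on $S'$, and $\Phi(J)$ is the square of its average on $S$. Since $\Phi$ is linear and $1-b^4\le4(1-b)$,
\[
\Bnorm{\Exp_{x\in S'}\rho(x)}\le(1-\lambda)b^4+\lambda
=b^4+\frac{b^3(1-b^4)}{4}\le b^3 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amplify}]
Put $\eps_k=\eps^{(2/3)^k}$, and let $t\ge0$ be the least integer with $(3/2)^t\ge\gamma^{-1}\ln(1/\eps)$. Then $\eps_t\ge e^{-\gamma}\ge1-\gamma$, so $S$ is $\eps_t$-biased. With $b^3=\eps_k$, Lemma~\ref{lem:square} takes bias $\eps_{k+1}$ to bias $\eps_k$ and multiplies the size by at most $65\eps_k^{-2}$. Applying it for $k=t-1,\ldots,0$ gives bias $\eps$, and multiplies the size by at most
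\[
65^t\prod_{k\ge0}\eps_k^{-2}=65^t\eps^{-6}.
\]
Finally $65<(3/2)^{11}$, so the minimality of $t$ gives $65^t=O\bigl(1+(\gamma^{-1}\ln(1/\eps))^{11}\bigr)=O(\gamma^{-11}\eps^{-1})$.
\end{proof}

\paragraph{Remarks}
Having graphs of every size is only a convenience. With the graphs of~\cite{LPS}, as used in~\cite{CMR}, one would place complete copies of $S$ on $\Theta(N/\lambda)$ vertices and put the identity on the leftover fraction, which is at most $\lambda$. (If $N\le\lambda^{-3}$, take all $N^2$ products instead.) This replaces $\lambda$ by $2\lambda$ in the bias estimate, and a step then costs $O(b^{-9})$. The theorem follows with size $|S|\,\poly(\gamma^{-1})\,\eps^{-10}$, which still implies all the bounds on small-bias sets stated in the theorems of~\cite{CMR}.

\medskip
We can now finish with powers of a fixed group.

\begin{theorem}\label{thm:homogeneous}
For a fixed group $G$, one can construct an $\eps$-biased set in $G^n$ of size $O(n\eps^{-7})$.
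\end{theorem}

\begin{proof}
Take $B$ from Lemma~\ref{lem:abelian} with $m=|G|$. The set $T_B$ has size $O(n)$, and it has gap $\gamma_m/2$ by Theorem~\ref{thm:constant}. Apply Theorem~\ref{thm:amplify}.
\end{proof}

\section{Normal series and inhomogeneous products}
\label{sec:direct}

A nontrivial irrep is always detected by some layer of a normal series, and one layer is enough to produce a gap. The following lemma says this quantitatively; compare~\cite[Sections~2 and~3]{AMNV}.

\begin{lemma}\label{lem:series}
Let $G=N_0\supseteq N_1\supseteq\cdots\supseteq N_\ell=1$ be normal subgroups of $G$. For $0\le i<\ell$, let $S_i\subseteq N_i$ be a set of size at most $L$ whose image in $N_i/N_{i+1}$ has gap $\gamma>0$. From the $S_i$ one can construct an $\eps$-biased set in $G$ of size $O(L\,\ell^{12}\gamma^{-11}\eps^{-7})$.
\end{lemma}

\begin{proof}
Repeating each $S_i$ exactly $\lceil L/|S_i|\rceil$ times, we may assume that $L\le|S_i|\le2L$. Let $S$ be the union of the $S_i$, so that $|S|\le2\ell L$.

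Given a nontrivial irrep $\rho$, let $i$ be the largest index for which $\rho$ is nontrivial on $N_i$. The restriction of $\rho$ to $N_i$ is then a representation of $N_i/N_{i+1}$, and by~(B) it has no nonzero fixed vector. By~(A), the sum of $\rho$ over $S_i$ has norm at most $(1-\gamma)|S_i|$. Every other element of $S$ contributes at most $1$, so
\[
\Bnorm{\Exp_{x\in S}\rho(x)}\le1-\frac{\gamma|S_i|}{|S|}\le1-\frac{\gamma}{2\ell}.
\]
Thus $S$ has gap $\gamma/(2\ell)$, and Theorem~\ref{thm:amplify} applies.
\end{proof}

\begin{theorem}\label{thm:direct}
One can construct an $\eps$-biased set in $G_1\times\cdots\times G_n$ of size $O(n^{12}\eps^{-7}\max_i|G_i|)$.
\end{theorem}

\begin{proof}
Use Lemma~\ref{lem:series} with $N_i=G_{i+1}\times\cdots\times G_n$ and $S_i=G_{i+1}$. The image of $S_i$ is the whole quotient $N_i/N_{i+1}$, so it has gap $1$.
\end{proof}

One may instead start from the $1/2$-biased sets of size $O(\log|G_i|)$ found by the algorithm of~\cite{WX}. This replaces $\max_i|G_i|$ by its logarithm in the size bound, at an additional cost of $\poly(n,\max_i|G_i|)$ in time, and recovers the corresponding refinement in~\cite{CMR}.

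\section{Solvable groups with factors of bounded exponent}
\label{sec:solvable}

Let $G$ be solvable, with derived series $G=G^{(0)}\supset\cdots\supset G^{(\ell)}=1$. Each $G^{(i)}$ is normal in $G$, and each factor $A_i=G^{(i)}/G^{(i+1)}$ is abelian. Glasby~\cite{Gla} proved that $\ell\le3\log_2c+9$, where $c\le\log_2|G|$ is the composition length. Hence $\ell=O(\log\log|G|)$.

\begin{theorem}\label{thm:solvable}
Fix $m\ge2$, and let $G$ be a solvable group in which the exponent of every $A_i$ divides $m$. Then $G$ has an $\eps$-biased set of size
\[
O_m\bigl(\log|G|\,(\log\log|G|)^{12}\,\eps^{-7}\bigr)=(\log|G|)^{1+o(1)}\,\eps^{-7}.
\]
It can be constructed given, for each $i$, at most $\lceil\log_2|G|\rceil$ elements of $G^{(i)}$ whose images generate $A_i$.
\end{theorem}

\noindent
If all the exponents are at most a constant $q$, we take $m=q!$. In particular the theorem covers the smoothly solvable groups of~\cite{CMR}.

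\begin{proof}
Let $r=\lceil\log_2|G|\rceil$. Since $|A_i|\le2^r$, there are $a_{i,1},\ldots,a_{i,r}\in G^{(i)}$ whose images generate $A_i$; a shorter list can be padded with the identity. Take $B\subseteq\Z_m^r$ from Lemma~\ref{lem:abelian}, read its coordinates as integers from $0$ to $m-1$, and put
\[
S_i=\bigl\{a_{i,1}^{s_1}\cdots a_{i,r}^{s_r}: s\in B\bigr\}.
\]
Modulo $G^{(i+1)}$, the map $s\mapsto a_{i,1}^{s_1}\cdots a_{i,r}^{s_r}$ is a homomorphism from $\Z_m^r$ onto $A_i$. Every nontrivial character of $A_i$ therefore pulls back to a nontrivial character of $\Z_m^r$, and so the image of $S_i$ in $A_i$ has gap $\gamma_m$. Now apply Lemma~\ref{lem:series} with $L=|B|=O_m(\log|G|)$ and $\ell=O(\log\log|G|)$.
\end{proof}

\end{document}
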